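\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\widetilde{PSL_2(\mathbb R)}}}
\def\sgn{{\operatorname{sgn}}}
\def\pf{{\noindent{\bf Proof.\hspace{2mm}}}}
\def\qed{{\hspace{2mm}{\small $\diamondsuit$}}\medskip}

\begin{document}

\title{A note on boundary-cofinal orders and Dehn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hyperbolic knot manifolds all of whose irreducible Dehn fillings
are orderable, although every left-order on the fundamental group is
boundary-cofinal. There are similar examples among satellite knots in $S^3$.
Thus the converse of a theorem of Boyer and Clay is false.
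\end{abstract}

\maketitle

By a knot manifold we mean a compact connected orientable irreducible
$3$-manifold $M$ whose boundary is an incompressible torus. We write
$P\cong\Z^2$ for a peripheral subgroup of $\pi_1(M)$, and $M(r)$ for the filling
of $M$ along a rational slope $r$. A left-order on $\pi_1(M)$ is
\emph{boundary-cofinal} if each element of $\pi_1(M)$ lies between two elements
of $P$. The universal covering group of $PSL_2(\R)$, which is left-orderable, is
denoted by $\G$. Our main result is the following.

\begin{thm}\label{main}
There are infinitely many hyperbolic knot manifolds $M$ with first Betti number
one which have both of the following properties.\newline
{\rm (1)} Every left-order on $\pi_1(M)$ is boundary-cofinal.\newline
{\rm (2)} For every rational slope $r$ there is a nontrivial homomorphism
$\pi_1(M(r))\to\G$. Hence $\pi_1(M(r))$ is left-orderable whenever $M(r)$ is
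irreducible.
\end{thm}

The last assertion uses \cite[Theorem 1.1]{BRW}: the group of a compact
orientable irreducible $3$-manifold is left-orderable if it maps nontrivially to
a left-orderable group. It applies to all but at most three slopes \cite{GL}. If
hyperbolicity is dropped, examples can be found in $S^3$.

\begin{thm}\label{sat}
There are infinitely many knots $K\subset S^3$ such that every nontrivial surgery
on $K$ has left-orderable fundamental group, while every left-order on the group
of $K$ is boundary-cofinal.
\end{thm}

Each of the two properties was known to occur by itself. Motegi and Teragaito
\cite{MT} found hyperbolic knots all of whose nontrivial surgeries are orderable.
Boyer and Clay \cite{BC} showed that boundary-cofinality is forced by a
\emph{shortage} of orderable slopes. To state their result, recall that for a
left-order on $\pi_1(M)$ there is a unique line in $P\otimes\R$ with only positive
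elements of $P$ on one side and only negative ones on the other. The slopes of
the lines arising in this way are called \emph{weakly order-detected}.

\begin{thm}\label{BC}{\rm (\cite{BC})}
If some slope on the boundary of a knot manifold $M$ is not weakly
order-detected, then every left-order on $\pi_1(M)$ is boundary-cofinal.
\end{thm}

Interest in the converse comes from the $L$-space conjecture, of which we need
only the following part.

\begin{conj}\label{conj}{\rm (\cite{BGW})}
An irreducible rational homology $3$-sphere has left-orderable fundamental group
if and only if it is not an $L$-space.
\end{conj}

The results of Culler and Dunfield \cite{CD} and of Herald and Zhang \cite{HZ}
give an interval of orderable fillings around the longitude. When $M$ has at most
one $L$-space filling, Conjecture \ref{conj} asks for much more, namely that every
other irreducible filling be orderable. It is natural to look for one structure on
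$M$ which accounts for all these slopes at once, as persistent laminations do for
taut foliations \cite{DR,Du}. In view of Theorem \ref{BC}, the obvious candidate is
a left-order which is not boundary-cofinal. Theorem \ref{main} shows that such an
order need not exist, even for hyperbolic $M$.

\begin{cor}\label{cor}
The converse of Theorem \ref{BC} is false. On the manifolds of Theorem \ref{main}
every slope is weakly order-detected, and yet $\pi_1(M)$ preserves no total order
on the set $\pi_1(M)/P$ of cusps of the universal cover.
\end{cor}

These results fall short of the goal just described. They rule out one approach
to Conjecture \ref{conj}, but they do not establish it for any new general class
of manifolds. We do not compute the Floer homology of the fillings or construct
foliations on them, and we do not know whether a hyperbolic knot in $S^3$ can
satisfy Theorem \ref{sat}.

The ingredients of the proofs are known, and the new point is that they can be
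made to apply to the same manifold. Cofinality comes from a count of signs, like
those used to obstruct orderability in \cite{DPT,BGW} and, for $1$-bridge braids,
in \cite{N}. The representations are built from those of Seifert fibered spaces
\cite{EHN,JN}. For Theorem \ref{main} they are pulled back through a two-fold
symmetry, as in the periodic construction of \cite{MT}.

We begin the proofs with two lemmas. All actions on $\R$ are by increasing
homeomorphisms.

\begin{lem}\label{fix}
Suppose that, in every action of $\pi_1(M)$ on $\R$, each point fixed by $P$ is
fixed by $\pi_1(M)$. Then every left-order on $\pi_1(M)$ is boundary-cofinal, and
$M$ has first Betti number one.
\end{lem}

\pf The dynamic realization of a left-order is an action on $\R$ such that $g<h$
if and only if $g(0)<h(0)$. Suppose that $g$ is greater than every element of $P$.
Then $y=\sup\{h(0): h\in P\}$ is fixed by $P$ and lies in $[0,g(0)]$. As $g(0)>0$,
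the element $g$ fixes no point of this interval, contrary to the hypothesis. The
case of a lower bound is the same.

A homomorphism $\pi_1(M)\to\R$ which kills $P$ gives an action by translations in
which $P$ fixes every point, so it is trivial. Thus
$H^1(M;\R)\to H^1(\partial M;\R)$ is injective, and its image has dimension one by
duality. \qed

Given an action and a point $o\in\R$, let $\sgn(g)\in\{-1,0,1\}$ be the sign of
$g(o)-o$. We shall use the following evident rules.
\begin{itemize}
\item $\sgn(g^n)=\sgn(g)$ for $n>0$, and $\sgn(g^{-1})=-\sgn(g)$.
\item If $\sgn(g)$ is either $0$ or $\sgn(h)$, then $\sgn(gh)=\sgn(hg)=\sgn(h)$.
\end{itemize}

For a point $A$ of the hyperbolic plane, let $t\mapsto R_A(t)$ be the one-parameter
subgroup of $\G$ covering the counterclockwise rotations through $2\pi t$ about
$A$. These subgroups are all conjugate, and $z=R_A(1)$ is a generator of the center
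which does not depend on $A$. Call a triple $(\alpha,\beta,\gamma)$ of real numbers
\emph{realizable} if there are points $A,B$ such that $R_A(\alpha)R_B(\beta)$ is
conjugate to $R_A(-\gamma)$. The product $R_B(\beta)R_A(\alpha)$ then lies in the
same conjugacy class. The next lemma is classical; compare \cite{JN}.

\begin{lem}\label{tri}
Let $\alpha,\beta,\gamma\in\R\setminus\Z$ satisfy
$$\alpha+\beta+\gamma\le 0\qquad\text{and}\qquad
\lfloor\alpha\rfloor+\lfloor\beta\rfloor+\lfloor\gamma\rfloor=-1 .$$
Then $(\alpha,\beta,\gamma)$ and $(-\alpha,-\beta,-\gamma)$ are realizable.
\end{lem}

\pf The fractional parts $a,b,c\in(0,1)$ of $\alpha,\beta,\gamma$ satisfy
$a+b+c\le1$. For the first triple it is enough to find points $A,B,C$ with
$R_A(a)R_B(b)R_C(c)=z$. If $a+b+c=1$, take $A=B=C$. Otherwise take the vertices of
a hyperbolic triangle with angles $\pi a,\pi b,\pi c$. Each of the three rotations
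is a product of reflections in two sides, and for one of the two orientations of
the triangle these reflections cancel. The product in $\G$ is then central. It
varies continuously with $(a,b,c)$, and it tends to $z$ when $a+b+c$ increases to
$1$ and the triangle shrinks to a point. So it equals $z$. Taking inverses gives
the second triple. \qed

We now construct the manifolds of Theorem \ref{main}. Draw twelve congruent circles
$K_i$, $i\in\Z/12$, centered at the vertices of a regular polygon, so that each
meets only its two neighbors. Neighboring circles cross at an inner point and at an
outer point. Let the circle of even index pass over at each inner crossing, and the
circle of odd index at each outer crossing. The result is a closed chain link $L$,
which is hyperbolic because it has at least five components \cite[Theorem 5.1]{NR}.

When all the circles are oriented counterclockwise, the linking numbers of
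consecutive components alternate between $1$ and $-1$. An even number of them are
negative, so we may reorient the components to make all of them equal to $1$. Each
$K_i$ has two consecutive overcrossings and two consecutive undercrossings. Let
$x_i$ be the Wirtinger generator for the arc of $K_i$ containing the overcrossings.
After the other generators are eliminated we get
$$\pi_1(S^3-L)=\langle\, x_i\ (i\in\Z/12)\mid [x_i,\ell_i]=1\,\rangle,$$
where the longitude $\ell_i$ of $K_i$ is one of the two words $x_{i-1}x_{i+1}$ and
$x_{i+1}x_{i-1}$. It will not matter which.

For rational numbers $r_i=p_i/q_i$ in lowest terms, with $q_i>0$ and $1\le i\le6$,
let $M$ be obtained from the exterior of $L$ by filling both $K_i$ and $K_{-i}$
with slope $r_i$. Only $K_0$ remains unfilled, so $P=\langle x_0,\ell_0\rangle$. As
$\gcd(p_i,q_i)=1$, a presentation of $\pi_1(M)$ is obtained by adding the relations
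\begin{equation}\label{fill}
x_{\pm i}^{\,p_i}\,\ell_{\pm i}^{\,q_i}=1,\qquad 1\le i\le 6 .
\end{equation}

To specify the slopes, consider the real solutions $(u_0,\dots,u_6)$ of
\begin{equation}\label{rec}
u_{i-1}+r_iu_i+u_{i+1}=0,\qquad 1\le i\le5 .
\end{equation}
They form a plane, on which any two consecutive entries are linear coordinates.
Let $v$ be a nonzero solution with $2v_5+r_6v_6=0$, and put
$t_*=v_1/v_2\in\R\cup\{\infty\}$. We impose the conditions
\begin{equation}\label{cond}
\begin{gathered}
0<r_1<\tfrac12,\qquad r_2<-3,\qquad r_3>3,\qquad -\tfrac12<r_4<0,\qquad r_5>0,\\
1-r_2<t_*<\infty .
\end{gathered}
\end{equation}
They define an open subset of $\R^6$. It is nonempty, since for
$$(r_1,\dots,r_6)=(\tfrac13,-4,4,-\tfrac13,1,\tfrac{13}{17})$$
we may take $(v_1,\dots,v_6)=(6,1,-2,7,\tfrac{13}3,-\tfrac{34}3)$, which gives
$t_*=6$. Choose a sequence of rational points in this set along which all the $q_i$
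tend to infinity. By Thurston's hyperbolic Dehn surgery theorem \cite{T}, the
resulting manifolds $M$ are eventually hyperbolic, and their volumes converge to
that of $S^3-L$ strictly from below. So we obtain infinitely many hyperbolic knot
manifolds, and it remains to show that (\ref{cond}) implies (1) and (2).

\medskip
\noindent{\bf Proof of Theorem \ref{main} (1).}\hspace{2mm}
Let $\pi_1(M)$ act on $\R$, and let $o$ be a point fixed by $P$. Put
$s_i=\sgn(x_i)$. By (\ref{fill}), $\sgn(\ell_{\pm i})=-s_{\pm i}$ if $r_i>0$, and
$\sgn(\ell_{\pm i})=s_{\pm i}$ if $r_i<0$. Hence (\ref{cond}) gives
$$\sgn(\ell_{\pm i})=(-1)^i s_{\pm i},\qquad 1\le i\le5 .$$
The element $x_{i+1}$ is the product, in some order, of $x_{i-1}^{-1}$ and
$\ell_i$. Starting from $s_0=0$ and writing $s=s_1$, we can therefore fill in the
following table one column at a time.
$$\begin{array}{c|rrrrr}
i&1&2&3&4&5\\ \hline
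\sgn(x_{i-1}^{-1})&0&-s&s&s&-s\\
\sgn(\ell_i)&-s&-s&s&s&-s\\
s_{i+1}&-s&-s&s&s&-s
\end{array}$$
Thus $s_6=-s_1$. Going around the chain in the other direction gives
$s_{-6}=-s_{-1}$. Since $x_6=x_{-6}$, we have $s_1=s_{-1}$, and this common sign is
the sign of $\ell_0$. But $\ell_0\in P$ fixes $o$. Therefore $s_1=s_{-1}=0$, and
the table and its counterpart for negative indices show that every $s_i$ is zero.
So $\pi_1(M)$ fixes $o$, and Lemma \ref{fix} applies. \qed

Note that the argument does not involve $r_6$. This leaves us free to use $r_6$ to
produce representations.

\medskip
\noindent{\bf Proof of Theorem \ref{main} (2).}\hspace{2mm}
Let the slope $r$ be represented by $x_0^p\ell_0^q$, and let $u$ be a nonzero
solution of (\ref{rec}) with $pu_0+2qu_1=0$. We claim that the required
homomorphism exists if, for some $k\in\{1,\dots,5\}$, the numbers $u_k$ and $v_k$
are nonzero and the triple
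\begin{equation}\label{triple}
\Big(\frac{u_{k-1}}{u_k},\ \frac{v_{k+1}}{v_k},\ r_k\Big)
\end{equation}
is realizable.

Indeed, rescale so that $u_k=v_k=1$, and let $A,B$ be points realizing the triple.
Set
$$\rho(x_{\pm i})=R_A(u_i)\quad(0\le i\le k),\qquad
\rho(x_{\pm i})=R_B(v_i)\quad(k\le i\le6).$$
Both formulas give $\rho(x_{\pm k})=z$. For $i\ne\pm k$, the images of
$x_{i-1},x_i,x_{i+1}$ lie in a single one-parameter subgroup, so the relation
$[x_i,\ell_i]=1$ holds. The filling relation on $K_i$ then reduces to an instance
of (\ref{rec}) if $i\ne0,6$. It reduces to $r_6v_6+2v_5=0$ if $i=6$, and to
$pu_0+2qu_1=0$ if $i=0$. For $i=\pm k$ the element $\rho(x_i)=z$ is central, and
$\rho(\ell_i)$ is conjugate to $R_A(-r_k)$. Hence $\rho(\ell_i)^{q_k}=z^{-p_k}$, and
both relations hold on these components too. So $\rho$ is a homomorphism
$\pi_1(M(r))\to\G$ whose image contains $z$. This proves the claim.

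Now put $t=u_1/u_2\in\R\cup\{\infty\}$. Note that $t_*>4$ by (\ref{cond}).

Suppose first that $2\le t\le t_*$. Take $k=1$. By (\ref{rec}), the triple
(\ref{triple}) is
$$\Big(-r_1-\frac1t,\ \frac1{t_*},\ r_1\Big).$$
Its entries lie in $(-1,0)$, $(0,1)$ and $(0,1)$ respectively, and their sum is
$1/t_*-1/t\le0$. It is realizable by Lemma \ref{tri}.

Otherwise $t$ lies on the closed arc $J\subset\R\cup\{\infty\}$ which starts at
$t_*$, increases through $\infty$, and ends at $2$. Two applications of (\ref{rec})
give $u_3/u_4=f(t)$ and $v_3/v_4=f(t_*)$, where
$$f(t)=\frac{-1}{\,r_3-\dfrac1{r_2+t}\,}.$$
By (\ref{cond}) we have $|r_2+t|>1$ on $J$. So $-1/(r_2+t)$ stays in $(-1,1)$, and
it increases as $t$ moves along $J$ from $t_*$. Since $r_3>3$, it follows that
$$-\tfrac12<f(t_*)\le f(t)<0\qquad\text{for all }t\in J.$$
In particular $u_4$ and $v_4$ are nonzero. Take $k=4$. The negative of the triple
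(\ref{triple}) is
$$\big(-f(t),\ r_4+f(t_*),\ -r_4\big).$$
Its entries lie in $(0,1)$, $(-1,0)$ and $(0,1)$ respectively, and their sum is
$f(t_*)-f(t)\le0$. So (\ref{triple}) is again realizable by Lemma \ref{tri}. \qed

\noindent{\bf Proof of Corollary \ref{cor}.}\hspace{2mm}
Fix a rational slope $r$, and regard the homomorphism $\rho$ just constructed as
defined on $\pi_1(M)$. The group $\G$ acts faithfully on $\R$. If $\rho(P)$ were
trivial, then $P$ would fix every point, and $\rho$ would be trivial by the proof
of part (1). As $\G$ is torsion-free, the kernel of $\rho|_P$ is therefore exactly
the cyclic subgroup representing $r$.

The group $\pi_1(M)$ maps onto $\Z$, so it and its subgroup $\ker\rho$ are
left-orderable \cite[Theorem 1.1]{BRW}. Order $\pi_1(M)$ lexicographically, first
by the image under $\rho$ and then within cosets of $\ker\rho$. The subgroup
representing $r$ is convex in $P$, so $r$ is weakly order-detected. The slope
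depends continuously on the order, and the space of left-orders is compact. Hence
the irrational slopes are weakly order-detected as well.

Finally, an invariant total order on $\pi_1(M)/P$ could be combined
lexicographically with an order on $P$. This would give a left-order in which $P$
is a proper convex subgroup, and so is not cofinal. \qed

It remains to prove Theorem \ref{sat}. Let $\beta$ be the closure, in the standard
solid torus $V$, of the $5$-strand braid
$$(\sigma_2\sigma_1)(\sigma_4\sigma_3\sigma_2\sigma_1).$$
Two Markov moves reduce this braid to $(\sigma_2\sigma_1)^2$, so as a knot in $S^3$
the curve $\beta$ is the right-handed trefoil. In $V$ it is a $1$-bridge braid
\cite{G}. That is, it is isotopic to the union of an arc in $\partial V$ transverse
to the meridians and an arc in a meridian disk. For $n\ge1$ let $C_n$ be the
left-handed $(2,2n+1)$ torus knot, and let $K$ be the satellite with pattern
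$\beta$ and companion $C_n$. Its exterior is $M=W\cup E$, where $W$ is the exterior
of $\beta$ in $V$ and $E$ is the exterior of $C_n$.

\medskip
\noindent{\bf Proof of Theorem \ref{sat}.}\hspace{2mm}
The braid above permutes a prime number of strands cyclically, so it is not
reducible. A periodic $5$-braid with cyclic permutation is conjugate to a power of
$\sigma_4\sigma_3\sigma_2\sigma_1$, and so has exponent sum divisible by $4$. Ours
has exponent sum $6$. It is therefore pseudo-Anosov, and $W$ is hyperbolic. Thus
$W$ and $E$ are the JSJ pieces of $M$. Consequently different values of $n$ give
different knots, and none of them is a cable knot. Scharlemann \cite{S} proved that
a satellite knot with a reducible surgery is a cable knot, so every $M(r)$ is
irreducible.

Next we check the hypothesis of Lemma \ref{fix}. Let $V_0\subset V$ be a smaller
concentric solid torus. Place $\beta$ so that it meets $V_0$ in the arc lying in a
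meridian disk, and so that its other arc is parallel, in
$V-\operatorname{int}V_0$, to an arc of $\partial V_0$ transverse to the meridians.
Let $H$ be the union of $V_0$ with a regular neighborhood of $\beta$, and let $D$
be a meridian disk of $V_0$ missing this neighborhood. Cutting $H$ along $D$ gives
a solid torus with core $\beta$. So $\pi_1(H-\beta)=P*\langle x\rangle$, where $x$
is dual to $D$. Up to a collar, $V$ is obtained from $H$ by attaching one
$2$-handle, whose core is the disk of parallelism. Its attaching curve crosses $D$
five times, always in the same direction. Hence
$$\pi_1(W)=\big(P*\langle x\rangle\big)\big/
\langle\!\langle\, xg_1xg_2xg_3xg_4xg_5\,\rangle\!\rangle$$
for some $g_1,\dots,g_5\in P$. Suppose that $\pi_1(M)$ acts on $\R$ and that $P$
fixes $o$. The displayed relator has the same sign as $x$, so $x$ fixes $o$, and
hence so does $\pi_1(W)$. In
$$\pi_1(E)=\langle a,b\mid a^2=b^{2n+1}\rangle$$
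the element $a^2$ lies in $\pi_1(\partial E)\subset\pi_1(W)$. Its roots $a$ and $b$
therefore fix $o$ as well. So $\pi_1(M)$ fixes $o$, and every left-order on it is
boundary-cofinal.

To order the fillings we first consider torus knots. The right-handed $(2,2n+1)$
torus knot has meridian $\mu=ab^{-n}$ and longitude $\lambda=a^2\mu^{-(4n+2)}$. For
a real number $s\le0$ put $m=1/(4n+2-s)$. The triple
$(-\frac12,\frac n{2n+1},m)$ satisfies the hypotheses of Lemma \ref{tri}, so its
negative is realizable. We obtain a representation $a\mapsto R_A(\frac12)$,
$b\mapsto R_B(\frac1{2n+1})$ for which
\begin{equation}\label{torus}
\mu\mapsto R_C(m),\qquad\lambda\mapsto R_C(-sm)
\end{equation}
for some point $C$, with $m\ne0$. By reflection, the left-handed torus knot has a
representation of the form (\ref{torus}), with $m\ne0$, for every $s\ge0$.

Let $r$ be a rational number. Pinching $E$ to a solid torus gives an epimorphism
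from $\pi_1(M)$ to the group of the right-handed trefoil which preserves the
meridian and the longitude. If $r\le0$, composing it with (\ref{torus}) for $n=1$
and $s=r$ gives a nontrivial homomorphism $\pi_1(M(r))\to\G$.

If $r>0$, take the representation (\ref{torus}) of $\pi_1(E)$ with $s=r/25$. The
group $H_1(W)$ is free abelian on the meridian $\mu_K$ of $K$ and the longitude
$\lambda_{C_n}$ of $C_n$, and in it $\mu_{C_n}=5\mu_K$ and
$\lambda_K=5\lambda_{C_n}$. So the representation extends over $\pi_1(W)$, through
$H_1(W)$, with
$$\mu_K\mapsto R_C(m/5),\qquad\lambda_K\mapsto R_C(-rm/5).$$
The extension kills the slope $r$. In both cases $\pi_1(M(r))$ maps nontrivially to
$\G$, and since $M(r)$ is irreducible, its group is left-orderable by
\cite[Theorem 1.1]{BRW}. \qed

\end{document}
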